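# Tight space bounds for deterministic streaming sparsification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral sparsifier of an $n$-vertex graph can be written down in $O(\varepsilon^{-2}n\log n)$ bits, and randomized algorithms nearly reach this bound in one pass over a stream of edge insertions. For deterministic algorithms, the best known bound is the $O(\varepsilon^{-2}n\log^4 n)$ bits of merge-and-reduce, and no lower bound beyond the offline one was known.

We show that the deterministic space complexity is $\Theta(\varepsilon^{-2}n\log^2 n)$ bits, for both cut and spectral sparsifiers. In particular, randomness provably saves space for this problem. Space here is the memory kept between updates: our upper bound is information-theoretic and does not limit the computation within an update.

## 1 Introduction

Sparsification replaces a large graph by a small one that answers the same questions. Write $L_G$ for the Laplacian of a graph $G$. A reweighted subgraph $H$ is an *$\varepsilon$-spectral sparsifier* of $G$ [ST11] if
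$$(1-\varepsilon)L_G\preceq L_H\preceq(1+\varepsilon)L_G.$$
It is then also an *$\varepsilon$-cut sparsifier* [BK96], meaning that it preserves every cut within a factor $1\pm\varepsilon$. Sparsifiers matter most when $G$ does not fit in memory, which leads to the following problem, introduced for cuts by Ahn and Guha [AG09].

**Problem 1.1** (Streaming sparsification). A stream of at most $m$ edges on the vertex set $[n]$ arrives, with repetitions allowed. After each insertion, the algorithm must be able to output an $\varepsilon$-spectral sparsifier of the multigraph received so far.

An edge of integer weight $w$ counts as $w$ insertions. We assume $m\ge n$, and we take $m=\mathrm{poly}(n)$ when comparing bounds. An algorithm *uses $S$ bits* if, between insertions, it is in one of at most $2^S$ states. The transition and output functions are unrestricted. This is the branching program model in which streaming lower bounds are proved.

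Offline, $O(\varepsilon^{-2}n)$ edges suffice [BSS12], and any data structure that approximates all cuts needs $\Omega(\varepsilon^{-2}n\log n)$ bits [CKST19]. Randomized streaming algorithms come within a $\mathrm{poly}(\log\log n)$ factor of this [CWXZ25]. To our knowledge, the best deterministic algorithm is still merge-and-reduce [BS80] applied to the sparsifiers of [BSS12] (see [McG14]). It stores $O(\varepsilon^{-2}n\log^3 n)$ edges, leaving a gap of $\log^3 n$.

We close this gap by improving both sides.

**Theorem 1.2.** *There is a deterministic algorithm for Problem 1.1 that uses $O(\varepsilon^{-2}n\log^2 m)$ bits. Its output is a reweighted subgraph with $O(\varepsilon^{-2}n)$ edges.*

**Theorem 1.3.** *Let $n$ be sufficiently large and $n^{-1/5}\le\varepsilon\le 1/12000$. Any deterministic one-pass algorithm whose final state determines every cut within a factor $1\pm\varepsilon$ uses $\Omega(\varepsilon^{-2}n\log^2 n)$ bits. This holds even for simple, unweighted, bipartite graphs.*

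| Result | Type | Space (bits) |
|---|---|---|
| [KL13, KPPS17] | randomized | $O(\varepsilon^{-2}n\log^2 n)$ |
| [CWXZ25] | randomized | $\varepsilon^{-2}n\log n\cdot\mathrm{poly}(\log\log n)$ |
| [GKP+26] | randomized, adaptive streams | $O(\varepsilon^{-2}n\log^3 n)$ |
| Merge-and-reduce | deterministic | $O(\varepsilon^{-2}n\log^4 n)$ |
| [CKST19] | lower bound, any algorithm | $\Omega(\varepsilon^{-2}n\log n)$ |
| Theorems 1.2 and 1.3 | deterministic | $\Theta(\varepsilon^{-2}n\log^2 n)$ |

### 1.1 Discussion and further directions

**The value of randomness.** Theorem 1.3 and [CWXZ25] separate deterministic from randomized sparsification by a factor of $\log n/\mathrm{poly}(\log\log n)$. Theorem 1.2 and [CKST19] show that the separation is at most $O(\log n)$.

**Efficiency.** The earlier algorithms in the table run in polynomial time. Ours uses fixed, input-independent codebooks obtained by the probabilistic method, and we bound neither the time nor the scratch space of an update. Theorem 1.2 thus determines how much information must be carried along the stream. Matching it with an explicit algorithm whose scratch space obeys the same bound remains open.

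### 1.2 Related works

**Deterministic counting.** Deterministic approximate counting needs logarithmic space even with a timer [ABJ+22]. Wang [Wan24] extended this to many counters, each of which must be accurate. Our lower bound needs a version in which counters are accurate only on average, which we prove by a different method. For graphs, Liu, Nguyen, Singer and Woodruff [LNSW26] proved a deterministic $\Omega(\varepsilon^{-2}n\log n)$ bound for approximating the maximum cut value.

**Techniques.** Keeping a matrix between two barriers by means of a potential is due to Batson, Spielman and Srivastava [BSS12]. Section 5.6 is a variant of the online barrier algorithm of Cohen, Musco and Pachocki [CMP16], which was derandomized in [BDM+20]; both store an $n\times n$ matrix. Naming an object by its position in a list of random samples is standard in message compression [HJMR10]. Encoding each layer of a sketch relative to the slower-changing layers above it appears in the quantile sketch of Gupta, Singhal and Wu [GSW24].

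## 2 Preliminaries

### 2.1 Definitions for graphs

Let $E$ be the set of all pairs of vertices. For $e=\{u,v\}$, let $b_e=\mathbf 1_u-\mathbf 1_v$. A *weighting* is a vector $x\in\mathbb R_{\ge0}^E$, and $L(x)=\sum_e x_eb_eb_e^\top$. Scalar functions act on weightings coordinatewise. For $B\succ0$, let $r_e(B)=b_e^\top B^{-1}b_e$.

**Fact 2.1.** Let $B\succ0$.

(a) $\det(B+tb_eb_e^\top)=(1+t\,r_e(B))\det B$, and the new matrix is positive definite if this factor is positive.

(b) If $x$ is a weighting with $u=\sum_e x_er_e(B)\le1/2$, then $B\pm L(x)\succ0$ and $\ln\det(B\pm L(x))\ge\ln\det B\pm u-u^2$.

(c) The function $\ln\det$ is concave and monotone on positive definite matrices.

(d) Every nonzero Laplacian eigenvalue of a multigraph on $[n]$ is at least $n^{-2}$.

Part (b) follows by applying $\ln(1+t)\ge t-t^2$, valid for $|t|\le1/2$, to the eigenvalues of $\pm B^{-1/2}L(x)B^{-1/2}$. The other parts are standard.

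### 2.2 Other tools

Entropies are in nats, and $|\cdot|$ on vectors is the Euclidean norm. We use three published results.

**Fact 2.2** ([BSS12]). Every weighted graph has an $\varepsilon$-spectral sparsifier with $O(\varepsilon^{-2}n)$ edges.

**Fact 2.3** ([Mar86]). Every distribution $\mu$ on $\{\pm1\}^d$ can be coupled with the uniform distribution so that the expected Hamming distance is at most $\sqrt{d\,\mathrm{KL}(\mu\|\mathrm{unif})/2}$.

**Fact 2.4** ([HW87, BEHW89]). For every finitely supported distribution on $\mathbb R^r$ and $0<q\le1/2$, some $O((r/q)\log(1/q))$ points of its support meet every halfspace of measure at least $q$.

## 3 Technical overview

Merge-and-reduce builds a binary tree over the stream and keeps a sparsifier at each of $\log n$ levels. The errors of the levels add up, so each level needs accuracy $\varepsilon/\log n$. We keep the tree but avoid paying for this accuracy.

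**Summaries and slack.** We summarize a block of the stream by a weighting $y$, usually dense and stored implicitly. It serves as a lower estimate $L(y)$ and an upper estimate $L(\psi(y))$, where $\psi(t)\propto t^{1-\kappa}$ and $\kappa\approx\varepsilon/\log n$. Over a polynomial range of weights, the two estimates differ by a factor of only $1+\varepsilon$. Since $\psi$ is concave, averaging two summaries preserves both estimates.

The average $x$ must then be rounded to a weighting $y$ with a short description. We absorb the rounding error in positive definite *slack* matrices. Section 4 shows that one can always round so that the log-determinant of the slack rises by some $g\ge0$, while $y$ costs about $g/\kappa^2$ bits.

**The main idea: reusing the slack.** After rounding, the slack is as large as before. It has only become more complicated, because it now depends on the block. We cannot remember it forever, but we can hand it to shorter blocks that will be processed soon. Summaries therefore move up the tree while slack moves down.

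A single supply of slack of relative size $\varepsilon$ now serves all levels. The gains $g$ telescope to $O(n)$ on average, so all levels together cost $O(n/\kappa^2)$ bits at an average time. To make this a worst-case bound, we pad the stream with empty updates whenever the memory is too full.

**The lower bound.** Label the right side of a bipartite graph by sign vectors of length $r\approx\varepsilon^{-2}\log n$. The cuts then approximately determine the average label among the neighbors of each left vertex. These are $\Omega(nr)$ counters, accurate on average. We show that a deterministic algorithm needs $\Omega(\log n)$ bits for each.

## 4 A building block: rounding with slack

An *account* is a pair $P=(P^+,P^-)$ of positive definite $n\times n$ matrices. We use a *public* account $P$, which the decoder knows, and a *private* account $Q$, which it does not. Their potential is
$$\Phi(P,Q)=\ln\det P^++\ln\det P^-+\ln\det Q^++\ln\det Q^-.$$

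**Lemma 4.1.** *Let $0<\kappa\le1/100$ satisfy $\kappa\ln|E|\le1$. Let $\psi(t)=ct^{1-\kappa}$ with $c>0$, and let $\varphi=\exp(-45\kappa)\psi$. Fix an account $P_{\rm in}$ and a nonempty finite set $\mathcal X$ of pairs $(Q_{\rm in},x)$, each consisting of an account and a weighting.*

*There is a list of pairs (weighting, account) with the following property. For every $(Q_{\rm in},x)\in\mathcal X$, the list has an entry $(y,P_{\rm out})$, at some position $k$, such that the equations*
$$\begin{aligned}P^+_{\rm out}+Q^+_{\rm out}&=P^+_{\rm in}+Q^+_{\rm in}+L(\psi(y))-L(\varphi(x)),\\ P^-_{\rm out}+Q^-_{\rm out}&=P^-_{\rm in}+Q^-_{\rm in}+L(x)-L(y)\end{aligned}\tag{1}$$
*define an account $Q_{\rm out}$, the gain $g=\Phi(P_{\rm out},Q_{\rm out})-\Phi(P_{\rm in},Q_{\rm in})$ is nonnegative, and*
$$\log k=O\big(g/\kappa^2+\log\log(4|\mathcal X|)\big).$$

The list will consist of independent outputs of a random walk that sees neither $Q_{\rm in}$ nor $x$.

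**The walk.** Its state is $(P,y,\theta)$, initially $(P_{\rm in},0,0)$. In each state, define $z_e>0$ and $w_e$ by
$$w_e=r_e(P^+)\,\psi(z_e)=\exp(\kappa)\,r_e(P^-)\,z_e.$$
Let $Z=\sum_ew_e$ and $\nu_e=w_e/Z$. Let $\bar\nu$ be the average of $\nu$ and the uniform distribution on $E$. The walk makes one of four moves, each with probability $1/4$.

- **Stop.** Output $(y,P)$.
- **Emit.** Let $\tau=\min\{\kappa/(6Z),1-\theta\}$. Add $\tau$ to $\theta$, add $\tau z$ to $y$, add $\tau L(\psi(z))$ to $P^+$, and subtract $\tau L(z)$ from $P^-$.
- **Give.** Draw $e\sim\bar\nu$ and subtract $\kappa b_eb_e^\top/r_e(P^+)$ from $P^+$.
- **Take.** Draw $e\sim\bar\nu$ and add $\kappa b_eb_e^\top/r_e(P^-)$ to $P^-$.

By Fact 2.1, $P$ remains an account.

**The encoder.** An encoder who knows $(Q_{\rm in},x)$ follows the walk and maintains $(Q,\theta')$, initially $(Q_{\rm in},0)$. To *consume* an amount $\tau'$ is to add $\tau'$ to $\theta'$, subtract $\tau'L(\varphi(x))$ from $Q^+$, and add $\tau'L(x)$ to $Q^-$.

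On Give and Take, the encoder makes the opposite change to $Q$. On Emit, it consumes $\min\{\tau,1-\theta'\}$. In addition, before every move it consumes an amount in $[0,1-\theta']$ that maximizes $\Phi$ while keeping $Q$ an account. Thus $\theta\le\theta'\le1$ always.

A move is *legal* if it keeps $Q$ an account and does not decrease $\Phi$. Its *gain* is the increase in $\Phi$. The next claim says that either Emit makes progress, or the two accounts disagree about many edges and transfers between them make progress.

**Claim 4.2.** *Suppose that $\theta'<1$ just before a move. Then at least one of the following holds.*

1. *Emit is legal and results in $\theta'=1$.*
2. *There is a set of legal moves, each with gain at least $\kappa^2/12$, over which $\sum\Pr[\text{move}]\exp(20\cdot\text{gain}/\kappa^2)\ge1$.*

*Proof.* Define
$$\rho_e=\max\Big\{1,\frac{r_e(Q^+)}{r_e(P^+)},\frac{r_e(P^-)}{r_e(Q^-)}\Big\},\qquad\sigma_e=\frac{\ln\rho_e}{\kappa}.$$
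If $\rho_e>1$, consider Give or Take on $e$, according to which ratio attains the maximum. Call this the *transfer* on $e$. It has probability $\bar\nu_e/4$ and keeps $Q$ an account. By Fact 2.1(a), its gain is
$$\ln(1-\kappa)+\ln(1+\kappa\rho_e)\quad\text{or}\quad\ln(1+\kappa)+\ln(1-\kappa/\rho_e).$$
Both expressions increase with $\rho_e$, and both are at least $(\kappa/2)\ln\min\{\rho_e,2\}-5\kappa^2$.

*Case 1: some $\rho_e>2$.* The transfer on $e$ has gain at least $\kappa/4$ and probability at least $1/(8|E|)$. Since $\exp(5/\kappa)\ge8|E|$, conclusion 2 holds.

*Case 2: all $\rho_e\le2$, and $\sum_e\nu_e\exp(2\sigma_e)>2\exp(40)$.* The edges with $\sigma_e\ge20$ contribute more than $\exp(40)$ to this sum. The transfer on such an edge has gain at least $\kappa^2\sigma_e/4$ and probability at least $\nu_e/8$. Again conclusion 2 holds.

*Case 3: $\sum_e\nu_e\exp(2\sigma_e)\le2\exp(40)$.* Put
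$$p=\sum_e\varphi(x_e)r_e(Q^+),\qquad q=\sum_ex_er_e(Q^-).$$
The derivative of $\Phi$ under consumption is $q-p$. The encoder has just maximized $\Phi$ and $\theta'<1$, so $q\le p$.

The definition of $z_e$ gives $x_e/z_e\le\exp(\kappa)\rho_e\,x_er_e(Q^-)/w_e$. Therefore
$$\begin{aligned}\varphi(x_e)r_e(Q^+)&\le\rho_e\exp(-45\kappa)\,w_e\,(x_e/z_e)^{1-\kappa}\\&\le\big(\exp(2\sigma_e-44)\,w_e\big)^{\kappa}\big(x_er_e(Q^-)\big)^{1-\kappa}\\&\le\kappa\exp(2\sigma_e-44)\,w_e+(1-\kappa)\,x_er_e(Q^-),\end{aligned}$$
where the last step is the weighted AM–GM inequality. Summing over $e$ gives $p\le\kappa Z/10+(1-\kappa)q$. Hence $p-q\le\kappa Z/10$ and, using $q\le p$, also $q\le p\le Z/10$.

Now consider Emit, and let $u=\tau Z\le\kappa/6$. By Fact 2.1(b), $Q$ remains an account and the gain is at least
$$\big[(1-\exp(-\kappa))u-2u^2\big]-\big[\kappa u/10+2(u/10)^2\big]\ge\kappa u/2.$$
If $\tau=1-\theta$, conclusion 1 holds. Otherwise $u=\kappa/6$, and conclusion 2 holds because $\exp(20/12)\ge4$. ∎

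*Proof of Lemma 4.1.* Fix $(Q_{\rm in},x)$. Let $\tilde y$ be the sum of $\tau\psi(z)$ over the Emit moves so far. Since $\psi$ is concave, $\psi(0)=0$ and $\sum\tau\le1$, we have $\tilde y\le\psi(y)$. At all times,
$$\begin{aligned}P^++Q^+&=P^+_{\rm in}+Q^+_{\rm in}+L(\tilde y)-\theta'L(\varphi(x)),\\P^-+Q^-&=P^-_{\rm in}+Q^-_{\rm in}+\theta'L(x)-L(y).\end{aligned}\tag{2}$$
Along legal moves, the second equation bounds $y$. All four matrices are then bounded, so $\Phi\le\Phi_{\max}$ for some finite $\Phi_{\max}$.

Call a run *good* if all its moves are legal and it stops with $\theta'=1$. We claim that from every position reached by legal moves,
$$\mathbb E\big[\mathbf 1_{\rm good}\cdot\exp\big(20(\Phi_{\rm end}-\Phi)/\kappa^2\big)\big]\ge1/16.\tag{3}$$
If $\theta'=1$, stopping contributes $1/4$. Under conclusion 1 of Claim 4.2, Emit followed by Stop contributes at least $1/16$. Under conclusion 2, (3) follows by induction on $\lfloor12(\Phi_{\max}-\Phi)/\kappa^2\rfloor$, since the encoder's extra consumption never lowers $\Phi$.

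Apply (3) at the start. For some integer $j\ge1$, with probability at least $6^{-j}/16$ the run is good and has total gain in $[(j-1)\kappa^2/20,\,j\kappa^2/20)$. Indeed, otherwise the left side of (3) would be at most $\frac1{16}\sum_{j\ge1}6^{-j}\exp(j)<\frac1{16}$.

Take an infinite sequence of independent runs. The first $\lceil16\cdot6^j\ln(2|\mathcal X|)\rceil$ of them include such a run, except with probability at most $1/(2|\mathcal X|)$. By a union bound, some sequence works for every input in $\mathcal X$. Its outputs form the list.

Finally, compare (1) with (2) at $\theta'=1$. The pair $Q_{\rm out}$ is the encoder's final account with $L(\psi(y)-\tilde y)\succeq0$ added to $Q^+$. So it is an account, and $g\ge(j-1)\kappa^2/20$. This gives the bound on $k$. ∎

## 5 Our $O(\varepsilon^{-2}n\log^2m)$-bit algorithm

We prove Theorem 1.2 with error $O(\varepsilon)$, which suffices after rescaling. Assume $1/n\le\varepsilon\le1/100$. For smaller $\varepsilon$, we can afford to store all edge multiplicities.

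Sections 5.1–5.3 describe a sketch that maintains upper and lower estimates of the Laplacian. Sections 5.4 and 5.5 bound its error and its size. Section 5.6 uses the estimates to select a subgraph.

### 5.1 Choosing the parameters

Let $h=\lceil\log_2(2m)\rceil$, $\delta=m^{-3}$ and $\zeta=\varepsilon\delta/(2n)$. Set
$$\kappa=\frac{\ln(1+\varepsilon)}{45h+\ln(2^h/\zeta)},\qquad\psi_j(t)=\exp(45\kappa j)\,2^{h\kappa}\,t^{1-\kappa}\quad(0\le j\le h).$$
Then $\kappa=\Theta(\varepsilon/\log m)$, and Lemma 4.1 applies with $\psi=\psi_j$ and $\varphi=\psi_{j-1}$. The function $\psi_0$ fixes $0$ and $2^h$.

We have $\psi_j(t)\le(1+\varepsilon)t$ for $t\ge\zeta$, and $\psi_j(t)\le2\zeta$ for $t<\zeta$. The Laplacian of the complete graph is at most $nI$, so every weighting $y$ satisfies
$$L(\psi_j(y))\preceq(1+\varepsilon)L(y)+\varepsilon\delta I.\tag{4}$$

### 5.2 Structure of the sketch

**Epochs.** The stream is divided into *epochs*. Each epoch has $2^h$ *slots*, and each slot receives one edge or is left empty. An epoch also has a *reference matrix* $A\succeq\delta I$. Once epoch $i$ is closed, we keep only a sparse Laplacian $H_i$ for it. The reference matrices are
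$$A_1=\delta I,\qquad A_{i+1}=(A_i+H_i+\delta I)/2.\tag{5}$$

**Blocks.** Within an epoch, the *block* $\beta=(j,i)$ consists of slots $(i-1)2^j+1,\dots,i2^j$. It has *level* $j$ and *weight* $\omega_\beta=2^{j-h}$. The blocks form a binary tree whose leaves are the slots. Each block is *built* when its last slot is reached, children before parents. A built block has a weighting $y_\beta$ and, if $j\ge1$, accounts $P_\beta,Q_\beta$.

**Donors.** A block $(j,i)$ with $j\ge1$ and $i\le2$ is *fresh*. The fresh blocks have total weight at most $3$. A block with $j\ge1$ and $i\ge3$ has the *donor* $(j+1,\lceil i/2\rceil-1)$, which is the block just before its parent. A donor is built before its recipients.

A block of level at least $1$ is *terminal* if it has level $1$ or is the last block of its level. Terminal blocks have no recipients. Every other block of level at least $1$ has two recipients, each of half its weight.

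**What is stored.** After slot $s$, the *age* of block $(j,i)$ is $s/2^j-i$. A built block is *live* if its age is at most $5$. We store the epoch number, $s$, the graphs $H_i$, and a *codeword* for each live block. The *load* is the total length of these codewords.

### 5.3 Handling insertions

**Building a block.** A leaf holding edge $e$ has $y_\beta=2^h\mathbf 1_e$, and an empty leaf has $y_\beta=0$. The codeword of a leaf names its content.

For a block $\beta$ of level $j\ge1$, let $x$ be the average of its children's weightings. Let $(P_{\rm in},Q_{\rm in})$ be the accounts of its donor. If $\beta$ is fresh, take all four matrices to be $\varepsilon A$. Apply Lemma 4.1 with $\psi=\psi_j$, choose the first suitable entry, and set
$$(y_\beta,P_\beta,Q_\beta)=(y,P_{\rm out},Q_{\rm out}).$$
The codeword is a self-delimiting encoding of the position $k$. We write $g_\beta$ for the gain.

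We use a separate list for each epoch number, block and value of $P_{\rm in}$. Its set $\mathcal X$ contains all pairs $(Q_{\rm in},x)$ that arise there on some stream of length at most $m$. This set depends only on the lists used earlier, so the lists can be fixed in the order in which blocks are built. Since $|\mathcal X|\le n^{2m}$, the codeword has length $O(g_\beta/\kappa^2+\log m)$.

**Insertions.** Let $M=8C_1n/\kappa^2$, where $C_1$ is the absolute constant in (9) below. To insert an edge:

1. Put it in the next slot, and build the blocks that end there.
2. While $s<2^h$ and the load exceeds $M$, leave the next slot empty and build the blocks that end there.
3. If $s=2^h$, close the epoch and start a new one.

To close an epoch, sparsify the weighting of its top block by Fact 2.2, and round the weights down to multiples of $\varepsilon\delta/n$. The resulting Laplacian is $H_i$.

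**Observation 5.1.** *The stored data determine $y_\beta$ and $P_\beta$ for every live block, and $Q_\beta$ for every built block of age at most $2$.*

*Proof.* If a block has age $a$, its donor has age at most $(a+2)/2$ and its children have age at most $2a+1$. So donors of live blocks are live, and we can decode $y_\beta$ and $P_\beta$ from the top level down. By (1), computing $Q_\beta$ additionally requires the private account of the donor and the weightings of the children. If $a\le2$, the donor has age at most $2$ and the children are live. ∎

In particular, the stored data suffice to build each new block.

### 5.4 Error analysis

Fix an epoch, and let $G$ be the Laplacian of the edges it has received so far. Write $K^\pm_\beta=P^\pm_\beta+Q^\pm_\beta$. We use the following notation.

- A *root* is a built block that has no built parent.
- $f\le3$ is the total weight of the built fresh blocks.
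- $\Pi^\pm$ is the sum of $\omega_\beta K^\pm_{\mathrm{donor}(\beta)}$ over unbuilt blocks $\beta$ with a built donor. This is the slack waiting to be used.
- $\Theta^\pm$ is the sum of $\omega_\beta K_\beta^\pm$ over built terminal blocks. This is the slack that has been discarded.

Let $\widehat G=\sum_{\text{roots}}\omega_\beta L(y_\beta)$. Our upper and lower estimates are
$$U=2\varepsilon fA+\sum_{\text{roots }\beta=(j,i)}\omega_\beta L(\psi_j(y_\beta))-\Pi^+,\qquad V=-2\varepsilon fA+\widehat G+\Pi^-.$$
Roots and donors of unbuilt blocks have age at most $1$, so the stored data determine $U$ and $V$.

**Lemma 5.2.** *The matrices $U-G$ and $G-V$ never decrease during the epoch. They satisfy $U-G\succeq\Theta^+$, $G-V=\Theta^-$, and*
$$U-V+\Pi^++\Pi^-\preceq14\varepsilon(A+G).\tag{6}$$

*Proof.* Initially $U=V=G=0$. Building a leaf changes all three by the same amount.

Suppose we build a block $\beta$ of level $j\ge1$. Then $2\varepsilon fA-\Pi^\pm$ gains $\omega_\beta(P^\pm_{\rm in}+Q^\pm_{\rm in})$, and it loses $\omega_\beta K^\pm_\beta$ unless $\beta$ is terminal. Among the roots, $\beta$ replaces its two children. By concavity, $\psi_{j-1}(x)$ is at least the average of $\psi_{j-1}$ over the children's weightings.

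Now apply (1). If $\beta$ is not terminal, $U$ does not decrease and $V$ is unchanged. If $\beta$ is terminal, $U$ rises by at least $\omega_\beta K^+_\beta$ and $V$ falls by exactly $\omega_\beta K^-_\beta$. This proves all the claims except (6).

Since $V\preceq G$, we have $\widehat G\preceq G+6\varepsilon A$. By (4), the left side of (6) is at most $4\varepsilon fA+\varepsilon\widehat G+\varepsilon\delta I\preceq14\varepsilon(A+G)$. ∎

**Closed epochs.** Lemma 5.2 gives $G-14\varepsilon(A+G)\preceq\widehat G\preceq G+6\varepsilon A$. Rounding the weights loses at most $\varepsilon\delta I$. So the stored Laplacian $H$ satisfies
$$\pm(H-G)\preceq15\varepsilon(A+G),\qquad\text{and hence}\qquad\tfrac12(A+G)\preceq A+H\preceq\tfrac32(A+G).\tag{7}$$
On closing the epoch, we replace $U$ and $V$ by $H+60\varepsilon(A+H)$ and $H-60\varepsilon(A+H)$. The new $U-G$ and $G-V$ lie between $15\varepsilon(A+G)$ and $105\varepsilon(A+G)$. By (6), they have not decreased.

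Let $L_t$ be the Laplacian of the first $t$ edges. Let $U_t$ and $V_t$ be the sums of the estimates over all epochs after $t$ insertions.

**Proposition 5.3.** *The matrices $U_t-L_t$ and $L_t-V_t$ start at $0$, are nondecreasing in $t$, and are at most $420\varepsilon(L_t+n^{-2}I)$.*

*Proof.* Only the last claim remains. Suppose the current epoch is number $k\le m+1$. By (5) and (7),
$$\sum_{i\le k}A_i\preceq k\delta I+\sum_{i<k}H_i\preceq2n^{-2}I+1.15L_t+0.15\sum_{i\le k}A_i.$$
Thus $\sum_iA_i\preceq2L_t+4n^{-2}I$. Both errors are at most $105\varepsilon(\sum_iA_i+L_t)$. ∎

### 5.5 Space complexity

Between insertions, the load is at most $M=O(\varepsilon^{-2}n\log^2m)$. Each $H_i$ has $O(\varepsilon^{-2}n)$ edges. It remains to show that the empty slots do not cause too many epochs.

Fix a closed epoch, and let $D=\ln\det(A+G)-\ln\det A\ge0$.

**Lemma 5.4.** *Summed over the blocks of level at least $1$, we have $\sum_\beta\omega_\beta g_\beta\le12D+6n$.*

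*Proof.* A nonterminal block passes its accounts to two recipients of half its weight. So the terminal blocks have total weight $f$, and the sum telescopes:
$$\sum_\beta\omega_\beta g_\beta=\sum_{\beta\text{ terminal}}\omega_\beta\Phi(P_\beta,Q_\beta)-4f\ln\det(\varepsilon A).$$
The first term on the right is a weighted sum of log-determinants with total weight $4f$. The corresponding weighted sum of matrices is $\Theta^++\Theta^-\preceq14\varepsilon(A+G)$, by Lemma 5.2. By Fact 2.1(c), the right side is at most
$$4f\Big(D+n\ln\frac{14}{4f}\Big)\le12D+6n.\tag{8}$$
∎

**Lemma 5.5.** *At most $O(\log m)$ epochs are closed, and each $H_i$ takes $O(\varepsilon^{-2}n\log m)$ bits.*

*Proof.* A block $\beta$ is live after at most $6\cdot2^h\omega_\beta$ different slots. Use Lemma 5.4, the bound on codeword lengths, and $(h+1)\log m=O(1/\kappa^2)$. For an absolute constant $C_1$ that does not depend on $M$, we get
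$$\sum_{s=1}^{2^h}(\text{load after slot }s)\le C_12^h(D+n)/\kappa^2.\tag{9}$$
A closed epoch has at least $2^h-m\ge2^{h-1}$ empty slots, and the load exceeded $M$ just before each of them. Comparing with (9) gives $D\ge3n$. By (5) and (7),
$$\ln\det A_{i+1}\ge\ln\det A_i+D-n\ln4\ge\ln\det A_i+n.$$
On the other hand, $\|G\|\le2m$, so $\|A_{i+1}\|\le\frac34(\|A_i\|+2m)+\delta/2$. Hence $\|A_i\|\le8m$ for all $i$, and at most $\ln(8m/\delta)$ epochs are closed. Also $\|H_i\|=O(m)$, so each weight of $H_i$ takes $O(\log m)$ bits. ∎

### 5.6 Answering queries with real edges

The estimates may put weight on pairs that never appeared in the stream. To obtain a subgraph, we also maintain a weighting $F$ of stream edges, initially $0$. We keep both of
$$B^+=(1+\varepsilon)U_t+\varepsilon\delta I-L(F),\qquad B^-=L(F)-(1-\varepsilon)V_t+\varepsilon\delta I$$
positive definite.

When $e$ arrives, let $r^\pm=r_e(B^\pm)$, computed before the insertion, and let $r=r^++r^-$. By Proposition 5.3, $U_t$ rises by at least $b_eb_e^\top$ and $V_t$ rises by at most $b_eb_e^\top$. Suppose we add $w$ to $F_e$. Then $\ln\det B^++\ln\det B^-$ rises by at least
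$$\Gamma(w)=\ln\big(1+(1+\varepsilon-w)r^+\big)+\ln\big(1+(w-1+\varepsilon)r^-\big).$$
Both matrices stay positive definite whenever the arguments of the logarithms are positive.

If $r>\varepsilon/4$, take $w=1$. Then $\Gamma(1)\ge\ln(1+\varepsilon r)\ge\varepsilon^2/16$.

Otherwise let $W=\lfloor\varepsilon/(4r)\rfloor$, so that $W\ge\max\{1,\varepsilon/(8r)\}$. For $w\in\{0,W\}$, both arguments are within $\varepsilon/2$ of $1$. Using $\ln(1+t)\ge t-t^2$,
$$\tfrac1W\Gamma(W)+\big(1-\tfrac1W\big)\Gamma(0)\ge\varepsilon r-Wr^2\ge\tfrac34\varepsilon r.$$
If $\Gamma(0)\ge0$, take $w=0$. If not, then $\Gamma(W)\ge\frac34W\varepsilon r\ge\varepsilon^2/16$, and we take $w=W$.

*Proof of Theorem 1.2.* Initially $B^\pm=\varepsilon\delta I$, and always $B^++B^-\preceq O(m)I$. The sum of their log-determinants never falls, and it rises by at least $\varepsilon^2/16$ whenever an edge is kept. So $F$ has $O(\varepsilon^{-2}n\log m)$ edges. Their weights are integers bounded by $\mathrm{poly}(m)$, since $r=\Omega(1/m)$. Together with Section 5.5, this gives a total of $O(\varepsilon^{-2}n\log^2m)$ bits.

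Since $B^\pm\succ0$, Proposition 5.3 gives
$$\pm(L(F)-L_t)\preceq O(\varepsilon)(L_t+n^{-2}I).$$
Because $F$ is a subgraph, $L(F)$ vanishes on the kernel of $L_t$. On the orthogonal complement, $n^{-2}I\preceq L_t$ by Fact 2.1(d). So $F$ is an $O(\varepsilon)$-spectral sparsifier. To answer a query, we apply Fact 2.2 to $F$. ∎

## 6 Lower bounds

### 6.1 Averaging vectors

We first prove a bound for approximating the average of a stream of vectors.

**Lemma 6.1.** *Let $0<\eta\le1/2$, and let $\mathcal A\subset[-1,1]^d$ be a finite set whose convex hull contains $[-\eta,\eta]^d$. For an integer $J\ge1$, put*
$$a=\eta/\lceil10\sqrt J\rceil,\qquad\ell=\lceil200/a^2\rceil,\qquad T=52^J\ell.$$
*Consider a deterministic algorithm that reads $T$ symbols from $\mathcal A$ using $S$ bits. Suppose that any two inputs with the same final state have averages within $\ell_1$-distance $\eta d/500$. Then $S>dJ/100$.*

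*Proof.* Suppose that $S\le dJ/100$. We draw an input with a small random bias at each of $J$ time scales and show that the algorithm forgets most of the biases. We then align the forgotten biases without changing the final state.

**The input.** Take a complete $52$-ary tree of depth $J$. Each node $v$ has a *drift* $p_v\in[-\eta,\eta]^d$, which is $0$ at the root. Each internal node draws an independent uniform *digit* $\xi_v\in\{\pm1\}^d$. A coordinate is *active* at $v$ if $p_v$ is not $\pm\eta$ there. Let $\tilde\xi_v$ be $\xi_v$ with its inactive coordinates set to zero.

The first $26$ children of $v$ have drift $p_v+a\tilde\xi_v$, and the last $26$ have drift $p_v$. Since $\eta/a$ is an integer, all drifts stay in the cube. Each leaf $v$ emits $\ell$ independent symbols from a distribution on $\mathcal A$ that is determined by $p_v$ and has mean $p_v$. The input lists the leaves' symbols from left to right.

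Each coordinate of a drift has second moment at most $a^2J\le\eta^2/100$. It is therefore active with probability at least $0.99$.

Let $X_v$ be the average of the symbols under $v$. For internal $v$, write
$$X_v=p_v+(a/2)\tilde\xi_v+N_v.$$
The term $N_v$ is a sum of orthogonal contributions from the deeper digits and from the sampling at the leaves. Thus
$$\mathbb E|N_v|^2\le\frac{a^2d}{4}\sum_{k\ge1}52^{-k}+\frac d\ell\le\frac{a^2d}{100}.\tag{10}$$

**Most digits are forgotten.** Let the *label* $\lambda_v$ consist of $p_v$ and the states of the algorithm just before and just after the symbols under $v$. Put $I_v=I(\xi_v;\lambda_v)$.

Fix a leaf $w$, and let $s_w$ be the state just before it. Let $v_1,\dots,v_q$, from the top down, be the ancestors that have $w$ under one of their last $26$ children. Let $Y_i$ consist of:

- all digits except $\xi_{v_i},\dots,\xi_{v_q}$;
- all symbols before $v_i$;
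- all symbols from the start of $w$ onward.

The digit $\xi_{v_i}$ affects only the first $26$ children of $v_i$, so it is independent of $Y_i$. The label $\lambda_{v_i}$ is a function of $(Y_i,s_w)$. Therefore
$$I_{v_i}\le H(s_w\mid Y_i)-H(s_w\mid Y_i,\xi_{v_i}).$$
Since $Y_{i+1}$ determines $(Y_i,\xi_{v_i})$, these bounds sum to at most $H(s_w)\le S$. Averaging over $w$ gives
$$\sum_{v\text{ internal}}52^{-\mathrm{depth}(v)}I_v\le2S\le dJ/50.\tag{11}$$

**Aligning the digits.** We generate a second input from the top down. Draw $\lambda'_{\rm root}$ from the law of $\lambda_{\rm root}$. For $j=0,\dots,J-1$, draw a new uniform $\sigma_j\in\{\pm1\}^d$. Then do the following at every node $v$ of depth $j$, using new randomness.

1. Draw $\xi'_v$ given $\sigma_j$, using the coupling of Fact 2.3 for the law of $\xi_v$ conditioned on $\lambda_v=\lambda'_v$.
2. Draw the labels of the children from their joint law conditioned on $(\lambda_v,\xi_v)=(\lambda'_v,\xi'_v)$.

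At each leaf, draw the symbols conditioned on its label. The states in consecutive labels agree, so the new input ends in the final state recorded in $\lambda'_{\rm root}$. Since $\sigma_j$ is independent of the labels at depth $j$, each $(\lambda'_v,\xi'_v)$ has the same law as $(\lambda_v,\xi_v)$. Likewise, the symbols of each single leaf have their original law.

Let $X'_v$ be the new average under $v$. We claim that, given everything drawn up to and including $\xi'_v$, its expectation is
$$\mathbb E[X_v\mid\lambda_v=\lambda'_v,\ \xi_v=\xi'_v].\tag{12}$$
To see this, take a child $c$ of $v$ in the original process. Condition on all digits and symbols outside the subtree of $c$, and on the state after $c$. This determines $(\lambda_v,\xi_v)$, while the conditional law of the subtree depends only on $\lambda_c$. Hence $\mathbb E[X_c\mid\lambda_c,\lambda_v,\xi_v]=\mathbb E[X_c\mid\lambda_c]$, and (12) follows by induction from the leaves.

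**The average moves.** Let $v$ be an internal node of depth $j$. Its drift $p'_v$ is independent of $\sigma_j$. By Fact 2.3 and Jensen's inequality, $\xi'_v$ and $\sigma_j$ differ in at most $\sqrt{dI_v/2}$ coordinates in expectation. By (10) and Cauchy–Schwarz, the conditional expectation of $N_v$ changes the expected inner product with $\sigma_j$ by at most $ad/10$. So (12) gives
$$\mathbb E\langle\sigma_j,X'_v\rangle\ge\frac a2\Big(0.99d-\sqrt{2dI_v}\Big)-\frac{ad}{10}.$$

Let $\sigma=\sum_j\sigma_j$ and $\Delta=X'_{\rm root}-\mathbb E[X'_{\rm root}\mid\lambda'_{\rm root}]$. The subtracted term is independent of $\sigma$. Sum the last inequality with weights $52^{-\mathrm{depth}(v)}$, which total $J$. By (11) and concavity of the square root,
$$\mathbb E\langle\sigma,\Delta\rangle\ge aJd\Big(\frac{0.99-0.2}{2}-\frac1{10}\Big)\ge\frac{aJd}4.$$

We now bound the same quantity from above. The hypothesis of the lemma gives $\|\Delta\|_1\le\eta d/500$ always. Averaging over the leaves,
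$$\mathbb E|\Delta|^2\le\mathbb E|X'_{\rm root}|^2\le a^2Jd+d/\ell\le2a^2Jd.$$
Each coordinate of $\sigma$ has fourth moment at most $3J^2$. Apply Hölder's inequality with exponents $4,2,4$, over the randomness and a uniform coordinate:
$$\frac{aJ}4\le(3J^2)^{1/4}\,(\eta/500)^{1/2}\,(2a^2J)^{1/4}.$$
This implies $a\sqrt J\le40\eta/500$. But $a\sqrt J\ge\eta/11$, a contradiction. ∎

### 6.2 From averages to cuts

We need a small set of sign vectors whose convex hull contains a cube. Results of this type are known [GH02]; Appendix A proves the form we use.

**Fact 6.2.** For $r\ge1$ and $0<\eta\le1/2$, some set $\Lambda\subseteq\{\pm1\}^r$ of size $O(r\exp(2\eta^2r))$ has $[-\eta,\eta]^r$ in its convex hull.

*Proof of Theorem 1.3.* Set
$$\eta=6000\varepsilon,\qquad r=\Big\lfloor\frac{\ln n}{40\eta^2}\Big\rfloor,\qquad J=\Big\lfloor\frac{\log_{52}n}{20}\Big\rfloor,\qquad n_1=\lfloor n/2\rfloor.$$
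Take $\Lambda$ from Fact 6.2. We apply Lemma 6.1 with $\mathcal A=\Lambda^{n_1}$ and $d=n_1r$.

The graph has $n_1$ left vertices and right side $[T]\times\Lambda$. This fits, because
$$T|\Lambda|=O(n^{1/10}\varepsilon^{-4}\log^2n)\le n/2$$
for large $n$. If the $t$-th symbol is $(\phi_1,\dots,\phi_{n_1})$, we insert an edge from each left vertex $u$ to $(t,\phi_u)$. The resulting graph is simple and has $n_1T$ edges.

Suppose two inputs lead to the same final state. Then every cut differs between their graphs by at most $2\varepsilon n_1T$. The number of edges between disjoint sets $R$ and $W$ is
$$\tfrac12\big(\mathrm{cut}(R)+\mathrm{cut}(W)-\mathrm{cut}(R\cup W)\big),$$
so it differs by at most $3\varepsilon n_1T$.

Fix $i\in[r]$, and let $W$ be the set of right vertices whose sign vector has $i$-th coordinate $+1$. Coordinate $(u,i)$ of the input's average equals $2\deg(u,W)/T-1$. Take $R$ to be the left vertices where this coordinate is larger for the first input, and then those where it is smaller. The absolute differences, summed over $u$, are thus at most $12\varepsilon n_1$.

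Summing over $i$, the two averages are within $\ell_1$-distance $12\varepsilon d=\eta d/500$. Lemma 6.1 now gives
$$S>n_1rJ/100=\Omega(\varepsilon^{-2}n\log^2n).$$
∎

## A Proof of Fact 6.2

By the separation theorem, it suffices that $\Lambda$ meet the halfspace
$$K_c=\{\phi:\langle c,\phi\rangle\ge\eta\|c\|_1\}$$
for every $c\ne0$. We bound the uniform measure of $K_c$ in $\{\pm1\}^r$ from below.

Let $\mu$ be the product distribution on $\{\pm1\}^r$ whose $i$-th coordinate has mean $\eta\,\mathrm{sign}(c_i)$. Under $\mu$, the variable $X=\langle c,\phi\rangle-\eta\|c\|_1$ is a sum of independent centered terms. Each term $Y$ satisfies
$$\mathbb EY^4\le\frac{1+\eta}{1-\eta}(\mathbb EY^2)^2\le3(\mathbb EY^2)^2.$$
Hence $\mathbb EX^4\le3(\mathbb EX^2)^2$, and Hölder's inequality gives $(\mathbb E|X|)^2\ge\mathbb EX^2/3$. Since $\mathbb E\max\{X,0\}=\mathbb E|X|/2$, Cauchy–Schwarz yields $\mu(K_c)\ge1/12$.

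The density of $\mu$ has second moment at most $(1+\eta^2)^r$ under the uniform distribution. By Cauchy–Schwarz again, $K_c$ has uniform measure at least $q=\exp(-\eta^2r)/144$. Fact 2.4 now gives a set $\Lambda$ of size $O((r/q)\log(1/q))=O(r\exp(2\eta^2r))$. ∎
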